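\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\HH}{\mathcal H}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ord}{ord}

\begin{document}
\title[Numerical abundance in Fujiki's class]{Numerical abundance for semi log canonical pairs in Fujiki's class $\mathcal C$}
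\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $(X,\Delta)$ be a compact slc pair in Fujiki's class $\mathcal C$, of any dimension, such that $K_X+\Delta$ is semiample on the normalization. It is known that $K_X+\Delta$ need not be semiample. We prove that a multiple of it is always the tensor product of a globally generated line bundle and a unitary flat line bundle, and we determine its stable base locus. The flat factor can be removed if $X$ is K\"ahler or Moishezon, or if $b_1(X)=0$. We also describe all slc threefolds in class $\mathcal C$ for which abundance fails.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Abundance for a semi log canonical (slc) pair consists of two problems: abundance on the normalization, and the gluing of sections along the conductor. Fujino solved the second problem for projective threefolds \cite{Fu00}. Fujino--Gongyo and Hacon--Xu solved it for projective pairs of every dimension.

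\begin{theorem}[\cite{FG14,HXu16}]
Let $(X,\Delta)$ be a projective slc pair. If $K_X+\Delta$ is semiample on the normalization, then it is semiample.
\end{theorem}

For normal compact K\"ahler threefolds, abundance is due to Campana--H\"oring--Peternell and O.~Das--Ou \cite{CHP16,DO24,DO25}. S.~Das then treated the non-normal case, and found that the K\"ahler condition matters.

\begin{theorem}[\cite{Das26}]\label{thm:das}
Let $(X,\Delta)$ be a connected compact slc threefold with $K_X+\Delta$ nef. Then $K_X+\Delta$ is semiample if $X$ is K\"ahler, or if the normalization is K\"ahler and $K_X+\Delta\not\equiv0$. There is an example in Fujiki's class $\mathcal C$ where $K_X\equiv0$ is not semiample.
\end{theorem}

More recently, the preprints \cite{OAI26a,OAI26b} have established abundance for normal compact K\"ahler lc pairs in all dimensions. The induction in \cite{OAI26b} includes a gluing theorem on the reduced boundary of a K\"ahler dlt pair. Like the first assertion of Theorem \ref{thm:das}, it uses a K\"ahler class defined on the whole space.

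We solve the gluing problem with no K\"ahler hypothesis and in every dimension. In the example of \cite{Das26}, $K_X$ is a unitary flat line bundle of infinite order. Our main theorem says that one such bundle is the only obstruction in general.

\begin{theorem}\label{thm:main}
Let $(X,\Delta)$ be a compact slc pair in Fujiki's class $\mathcal C$, with normalization $\mu:X'\to X$. Assume that $\mu^*(K_X+\Delta)$ is semiample. Then for some integer $r>0$,
\[
\OO_X(r(K_X+\Delta))\cong f^*A\otimes N,
\]
where $f:X\to Y$ is a morphism with connected fibers onto a projective scheme, $A$ is ample on $Y$, and $N$ is a unitary flat line bundle with trivial monodromy on $X'$. Moreover:
\begin{enumerate}
\item The stable base locus of $K_X+\Delta$ is the union of the fibers of $f$ on which $N$ has infinite monodromy.
\item $K_X+\Delta$ is semiample if some class in $H^2(X,\R)$ pulls back, on a resolution, to a K\"ahler class modulo $\NS_\R$. This covers K\"ahler spaces and Moishezon spaces.
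\item $K_X+\Delta$ is semiample if $H^1(X,\Q)\to H^1(X',\Q)$ is injective.
\end{enumerate}
\end{theorem}

We call a line bundle on a space in class $\mathcal C$ \emph{nef} if it is nef on a K\"ahler resolution. Combining Theorem \ref{thm:main} with the results on normal pairs gives the following.

\begin{corollary}\label{cor:nef}
Let $(X,\Delta)$ be a compact slc pair in class $\mathcal C$ with $K_X+\Delta$ nef. Then all conclusions of Theorem \ref{thm:main} hold. In particular, $K_X+\Delta$ is numerically equivalent to a semiample $\Q$-line bundle, and it is semiample if $X$ is K\"ahler or $b_1(X)=0$.
\end{corollary}

In dimension at least four this corollary depends on \cite{OAI26a,OAI26b}. No other result of this article does. The recent preprints that enter the proof of Theorem \ref{thm:main} are quoted in Theorem \ref{thm:inputs}. For threefolds we can list the exceptions to abundance.

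\begin{theorem}\label{thm:three}
Let $(X,\Delta)$ be a connected compact slc threefold in class $\mathcal C$ with $K_X+\Delta$ nef, and let $\bigsqcup(Z_i,\Gamma_i)$ be a dlt model of its normalization. Then $K_X+\Delta$ fails to be semiample if and only if $K_X+\Delta\equiv0$ and the $Z_i$ can be ordered cyclically so that the following hold.
\begin{enumerate}
\item $\lfloor\Gamma_i\rfloor=S_i\sqcup S_i'$ consists of two meromorphic sections of a meromorphic $\PP^1$-fibration of $Z_i$, and $S_i'$ is glued to $S_{i+1}$ in $X$.
\item $S_1$ is bimeromorphic to a non-algebraic K3 surface or torus, and the self-map of $S_1$ obtained by going around the cycle has infinite order on holomorphic $2$-forms.
\end{enumerate}
\end{theorem}

\noindent\textbf{Earlier strategies and the new idea:}
We glue sections by induction over lc centers, using Fujino's admissible sections \cite{Fu00} and Koll\'ar's sources and $\PP^1$-links \cite{Kol13}. The obstruction comes from loops of identifications that return to a Calabi--Yau fiber and multiply its pluricanonical form by a number $\lambda$ of infinite order. Such loops occur in many fibers and on centers of different dimensions. We must cancel all of them with only one constant for each component of the conductor.

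Das observed that a $\PP^1$-link changes a K\"ahler class only by an element of $\NS_\R$, and that $\lambda$ is a root of unity if a self-map of a surface preserves a K\"ahler class modulo $\NS_\R$ \cite[\S7]{Das26}. We replace the second statement by a formula. For each $\sigma\in\Aut(\C)$, a central element in a Levi subgroup of the Hodge group gives a flow on K\"ahler cones. From the growth of intersection numbers along this flow we construct a real number $\delta(\kappa,\kappa')$ for any two K\"ahler classes modulo $\NS_\R$. On a Calabi--Yau pair whose $m$-canonical form is multiplied by $\lambda$ under $g$, it satisfies
\[
\delta(\kappa,g^*\kappa)=\tfrac4m\log|\sigma(\lambda)|.
\]
We show that $\delta$ takes the same value on all sources contained in a given lc center. Hence $\log|\sigma(\lambda)|$ depends only on which conductor components the loop crosses. Kronecker's theorem then yields the constants.

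Section \ref{sec:prelim} fixes notation. Section \ref{sec:finite} proves a finiteness theorem up to scalars, and Section \ref{sec:adm} carries out the gluing. The number $\delta$ is constructed in Section \ref{sec:cocycle} and applied to loops in Section \ref{sec:loops}. Section \ref{sec:proof} proves the results above. Section \ref{sec:example} gives a fourfold whose stable base locus is a divisor.

\section{Preliminaries}\label{sec:prelim}

Boundaries have rational coefficients. A compact reduced space is in class $\mathcal C$ if each irreducible component is bimeromorphic to a compact K\"ahler manifold, which we call a \emph{K\"ahler model}. The class $\mathcal C$ is closed under taking subvarieties. Finitely many models of a variety in $\mathcal C$ are dominated by a K\"ahler one. A bimeromorphic morphism of compact K\"ahler manifolds is projective, since a K\"ahler class upstairs differs from a pullback by an exceptional $\R$-divisor.

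\begin{theorem}\label{thm:inputs}
The following results are known.
\begin{enumerate}
\item \cite[Theorem 1.6]{HLX26} A compact lc pair has a projective crepant dlt modification.
\item \cite{HX26}, \cite[Theorem 6.3]{MZ26} Let $(W,B)$ be a klt pair on a compact K\"ahler manifold, with $K_W+B$ pseudoeffective of numerical dimension zero. Then an MMP with scaling ends with a K\"ahler minimal model.
\item \cite{BGL22}, \cite[Corollary 1.4]{MWWZ25} A compact K\"ahler klt pair $(F,B)$ with $K_F+B\equiv0$ has a finite quasi-\'etale cover which is a product of a rationally connected pair, strict Calabi--Yau varieties, irreducible symplectic varieties and a torus.
\item \cite{Tak95}, \cite[Theorem D]{FM21} Let $h:W\to V$ be a surjective morphism from a compact K\"ahler manifold to a projective variety. Let $M$ be a line bundle with $M\sim_\Q K_W+B+P$, where $(W,B)$ is snc and klt, $B\geq0$, and $P$ is semiample. Then all $R^ih_*M$ are torsion free.
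\item \cite{Bru06} If the canonical bundle of a rank one foliation on a compact K\"ahler manifold is not pseudoeffective, then the foliation is a foliation by rational curves.
\end{enumerate}
\end{theorem}

From now on $(X,\Delta)$ is as in Theorem \ref{thm:main}. Fix an even $m$ such that $m\Delta$ is integral, $L=\OO_X(m(K_X+\Delta))$ is a line bundle, and $\mu^*L$ is globally generated. Pullbacks of $L$ are also written $L$. Let $D^n$ be the normalization of the conductor on $X'$, and let $\tau$ be its gluing involution. Since $X$ is $S_2$ and nodal in codimension one, a holomorphic function on the preimage in $X'$ of an open subset of $X$ descends if and only if its restriction to $D^n$ is $\tau$-invariant. Since $m$ is even, the residue isomorphism $L|_{D^n}\cong\OO(m(K_{D^n}+\Diff))$ is $\tau$-equivariant (cf.\ \cite[5.8]{Kol13}).

Let $(Z,\Gamma)$ be a dlt model of the normalized pair. A \emph{stratum} is a component of $Z$ or an lc center of $(Z,\Gamma)$. We use the standard properties of dlt adjunction \cite[\S4.2]{Kol13}. Strata are normal, and an intersection of strata is a union of strata. Each stratum $S$ carries a dlt boundary $\Gamma_S$ whose lc centers are the strata properly contained in $S$. Their union is $\partial S:=\lfloor\Gamma_S\rfloor$. Iterated residues identify $L|_S$ with $\OO_S(m(K_S+\Gamma_S))$.

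Let $h_S:S\to V_S$ be the fibration defined by $L|_S$. Thus $L|_S=h_S^*A_S$, with $A_S$ ample and globally generated. For $T\subset S$ the induced map $V_T\to V_S$ is finite.

\begin{definition}
A stratum $S$ is a \emph{source} if $h_S(\partial S)\neq V_S$. A bimeromorphic map $g:S\dashrightarrow S'$ of strata is \emph{crepant} if pullback of pluricanonical forms identifies the two pullbacks of $L$ on a common resolution.
\end{definition}

A crepant map induces an isomorphism $(V_S,A_S)\cong(V_{S'},A_{S'})$. If $S$ is a source, a general fiber $F$ of $h_S$ is a klt pair with $m(K_F+\Gamma_S|_F)\sim0$. A stratum that is minimal among those in $S$ dominating $V_S$ is a source. Therefore \emph{a section of $L^k|_S$ is determined by its restrictions to the sources contained in $S$.}

For a variety $S$ in class $\mathcal C$ with a smooth model $\tilde S$, put
\[
\HH(S)=H^2(\tilde S,\R)/\NS(\tilde S)_\R .
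\]
This is a bimeromorphic invariant. An element is \emph{positive} if it is represented by a K\"ahler class on some K\"ahler model. It is then so represented on all higher K\"ahler models. Fix a log resolution of $(Z,\Gamma)$ which is an isomorphism over the snc locus, and for a stratum $S$ let $\tilde S$ be its strict transform. For $T\subset S$, the inclusion $\tilde T\subset\tilde S$ defines a restriction map $\HH(S)\to\HH(T)$.

A \emph{resolution} of a stratum will mean a K\"ahler log resolution $\pi:W\to S$ dominating $\tilde S$. We write
\[
K_W+\Theta=\pi^*(K_S+\Gamma_S),\qquad D=\Theta^{=1},\qquad \lfloor\Theta\rfloor=D-E,\qquad h=h_S\circ\pi .
\]
Here $E\geq0$ is exceptional. The strata of the snc divisor $D$ map onto the strata in $\partial S$, and all of the latter occur as images.

\begin{lemma}[cf.\ {\cite[Lemma 4.9]{Fu00}}]\label{lem:minimal}
Let $T\subsetneq S$ be a stratum, and let $P$ be minimal among the strata of $D$ mapping onto $T$. Then $P\to T$ is bimeromorphic and compatible with residues of $m$-canonical forms. In particular, positive classes on $S$ restrict to positive classes on $T$.
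\end{lemma}

\begin{proof}
Near a general point of $T$, choose coordinates $(x_1,\dots,x_k,x')$ with $\Gamma_S=\{x_1\cdots x_k=0\}$ and $T=\{x_1=\dots=x_k=0\}$. Near a general point of $P=\{y_1=\dots=y_l=0\}$, each $x_j$ is a unit times $\prod_i y_i^{e_{ji}}$. The form $\bigwedge dx_j/x_j\wedge dx'$ generates $K_W+\Theta$ there, so $(e_{ji})$ has rank $l$. Choose a basis $z_1,\dots,z_k$ of the lattice of Laurent monomials in the $x_j$ such that $z_{l+1},\dots,z_k$ are units at this point. The residue along $P$ is a nonzero multiple of $\bigwedge_{j>l}dz_j/z_j\wedge dx'$.

Suppose $l<k$. Then $(z_{l+1},\dots,z_k)$ maps a general fiber of $P\to T$ dominantly to $(\PP^1)^{k-l}$, so the residue is not square integrable on this fiber. The fiber therefore meets another component of $D$, contrary to minimality.

Hence $l=k$. After absorbing the units into the $y_i$, the map $\pi$ is locally $(y,x')\mapsto(y^e,x')$. Since $\pi$ is generically injective, $\det(e_{ji})=\pm1$, so residues agree up to sign. Two points of $P$ over a general point of $T$ would have disjoint neighborhoods with the same image. This is impossible, so $P\to T$ has degree one.
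\end{proof}

\begin{lemma}\label{lem:derived}
Let $g:S\dashrightarrow S'$ be crepant and let $T\subsetneq S$ be a source. There are a stratum $T'\subsetneq S'$ and a crepant map $g_T:T\dashrightarrow T'$, compatible with $V_S\cong V_{S'}$, such that
\[
(g^*s)|_T=g_T^*(s|_{T'})
\]
whenever $s$ is a local section of $A_{S'}^k$ or an element of $\HH(S')$. Consequently $g$ maps $h_S(\partial S)$ onto $h_{S'}(\partial S')$, and crepant maps take sources to sources.
\end{lemma}

\begin{proof}
Take a common resolution $\pi:W\to S$, $\pi':W\to S'$. Choose $P$ as in Lemma \ref{lem:minimal}, and put $T'=\pi'(P)$. If a smaller stratum $P_1\subsetneq P$ mapped onto $T'$, then $\pi(P_1)\subsetneq T$ would have the same image in $V_S$ as $T$. This is impossible because $T$ is a source. So Lemma \ref{lem:minimal} also applies to $P\to T'$, and we take $g_T=\pi'|_P\circ(\pi|_P)^{-1}$.
\end{proof}

If $s\neq0$ is a meromorphic $k$-canonical form on a compact K\"ahler manifold $W$, its \emph{root cover} $W^\dagger$ is an equivariant projective resolution of the cyclic cover of degree $k$ on which $s=\Omega^k$. It may be disconnected. We write $\chi$ for the character by which $\Z/k$ acts on $\Omega$, and use a subscript $\chi$ for the corresponding eigenspace.

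\section{Finiteness of Projective Pluricanonical Representations}\label{sec:finite}

Pluricanonical representations can be infinite in class $\mathcal C$. We show that for finitely generated groups they are finite modulo scalars. For automorphisms of manifolds, compare \cite{LS25}. Invariant integrals and bounds for the cohomology of cyclic covers are also used in \cite{FG14,OAI26b}.

\begin{theorem}\label{thm:finite}
A finitely generated group of crepant self-maps of a source $S$ has finite image in $\Aut(V_S)$. An element acting trivially on $V_S$ acts on $A_S$ by a scalar of modulus one.
\end{theorem}

\begin{proof}
By Schur's theorem on torsion linear groups, for the first claim it suffices to show that each crepant $g$ has finite order on $V_S$. Choose $k$ so that the space $\mathcal V$ of sections of $A_S^k$ vanishing on $h_S(\partial S)$ defines a birational map of $V_S$. The function $\int_S|s|^{2/mk}$ on $\mathcal V$ is finite, continuous, homogeneous and $g$-invariant. So $g$ is diagonalizable on $\mathcal V$, with eigenvalues of modulus one. This proves the second claim.

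Let $s_0,s_1\in\mathcal V$ be eigenvectors, put $t=s_1/s_0$, and write $g^*t=\zeta t$. We must show that $\zeta$ is a root of unity. Lift $g$ to the root cover $W^\dagger$ of $s_0$, so that $g^*\Omega=\theta\Omega$ for a constant $\theta$. Fix a dense Zariski open $U\subset W^\dagger$ on which $t$ is a unit. It has the homotopy type of a finite complex, say with $C$ cells.

For a prime $q>mk$, let $W_q$ be a K\"ahler model of the cover $u^q=t$ of $W^\dagger$. Lift $g$ to it by $g^*u=\zeta^{1/q}u$. This lift commutes with $\Z/q$. By H\"older's inequality $u\Omega$ is square integrable, hence holomorphic. Put $n=\dim S$ and $K_q=\Q(e^{2\pi i/q})$. Consider the image of
\[
H^n(W_q,K_q)\longrightarrow\varinjlim H^n(U',K_q),
\]
where $U'$ runs over the dense Zariski open subsets. This image is a bimeromorphic invariant, so $g$ acts on it. Each $\Z/q$-eigenspace in it is a subquotient of the cohomology of a rank one local system on $U$, and so has dimension at most $C$. By mixed Hodge theory, the class of $u\Omega$ is nonzero on every $U'$. Its eigenvalue $\theta\zeta^{1/q}$ therefore has degree at most $C$ over $K_q$.

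Suppose $\zeta$ is not a root of unity. For large $q$ it is not a $q$-th power in the finitely generated field $K=\Q(\theta,\zeta)$. Then $\zeta^{1/q}$ has degree $q$ over $K$. It also has degree $q$ over $KK_q$, since $[KK_q:K]$ is prime to $q$. For $q>C$ this is a contradiction.
\end{proof}

\section{Links and Admissible Sections}\label{sec:adm}

The next result is usually proved with a Mori fiber space; see \cite[Proposition 2.1]{Fu00}, \cite[\S4.4]{Kol13} and \cite[Proposition 4.1]{Das26}. We use a vector field, which is convenient in class $\mathcal C$.

\begin{proposition}\label{prop:link}
Let $S$ be a stratum and $F$ a general fiber of $h_S$. Suppose that $\partial S\cap F$ is disconnected. Then it has exactly two irreducible components. Let $T^h$ be the disjoint union of the components of $\partial S$ dominating $V_S$. There is a meromorphic $\PP^1$-fibration of $S$ over $V_S$ for which $T^h$ has degree two. The resulting involution $\iota$ of $T^h$ is crepant and exchanges the two components of $\partial S\cap F$. It fixes the restriction of every local section of $A_S^k$ and of every class in $\HH(S)$.
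\end{proposition}

\begin{proof}
\textbf{Step 1: a vector field.}
Let $W$ be a resolution, and let $W_v\to F$ be a general fiber of $h$, of dimension $n$. On $W_v$ we have $h^0(\OO(E))=1$ and $h^0(\OO_D(E))\geq2$. Thus $H^1(W_v,E-D)\neq0$, and by duality $H^{n-1}(W_v,K_{W_v}+D-E)\neq0$.

Let $s$ be the $m$-canonical form on $W_v$ with divisor $-m\Theta|_{W_v}$, and take its root cover. Division by $\Omega$ identifies $\OO(K_{W_v}+D-E)$ with the $\chi^{-1}$-eigensheaf of functions on the cover. The normal cyclic cover has rational singularities. Hodge symmetry therefore gives a nonzero holomorphic $(n-1)$-form of character $\chi$ on $W_v^\dagger$. It is the contraction of $\Omega$ with a meromorphic vector field $\xi$ on $W_v$.

At a general point of a prime divisor $\{x=0\}$ with coefficient $b$ in $\Theta$, the form $\Omega$ is a unit times $x^{-b}dx\wedge dx'$. Write $\xi=\xi_1\partial_x+\xi'$. Since the contraction is holomorphic, $\ord\xi_1\geq\lceil b\rceil$ and $\ord\xi'\geq\lfloor b\rfloor$. So $\xi$ is a section of $T_{W_v}(-\log\lceil\{\Theta\}\rceil)(E-D)$.

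By generic base change and the ampleness of $A_S$, for large $k$ there is a nonzero section of
\[
T_W(-\log\lceil\{\Theta\}\rceil)(E-D)\otimes h^*A_S^k
\]
tangent to the fibers of $h$. Call it $\xi$ again. On a general $F$, which is normal, it gives a holomorphic vector field tangent to $\Gamma_S|_F$ and vanishing on $\partial S\cap F$.

\textbf{Step 2: rational leaves.}
Let $\mathcal F$ be the foliation generated by $\xi$. Suppose $K_{\mathcal F}$ has a singular metric with semipositive curvature. On almost every $W_v$, the function $\log|\xi|$ for the dual metric is plurisubharmonic off $E$ and not identically $-\infty$. It descends to the complement of a codimension two subset of $F$, and extends to $F$ by normality. So it is constant. But it equals $-\infty$ along $\partial S\cap F$. Hence $K_{\mathcal F}$ is not pseudoeffective.

By Theorem \ref{thm:inputs}(5) the leaves are rational curves. The components of the cycle space of $W$ are compact. So after blowing up we obtain a fibration $u:W\to R$ whose general fiber $C\cong\PP^1$ is tangent to $\xi$.

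\textbf{Step 3: the two sections.}
The flow of $\xi$ on $F$ preserves the image of $C$ and lifts to $C$. It multiplies $s$ by constants, so $\Theta|_C$ is supported at the zeros of $\xi|_C$. There are at most two zeros, $\deg\Theta|_C=2$, and the coefficients of $\Theta$ are at most one. Hence in a suitable coordinate
\[
\Theta|_C=[0]+[\infty],\qquad \xi|_C=\theta z\partial_z,\quad\theta\neq0 .
\]
The function $\theta^2$ is holomorphic on a dense Zariski open subset of $F$. It is locally bounded on the smooth locus, because a holomorphic vector field has no nonconstant orbits of arbitrarily small period near a given point. So $\theta^2$ is constant, and the flow is a $\C^*$-action on $F$.

This action fixes each component of $\partial S\cap F$ pointwise. Linearizing at a general point of the component shows that an open set of orbits has limit points on it. Thus each component meets the general $C$. There are at least two components, so there are exactly two, each meeting $C$ once. This defines $\iota$.

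Over a small general open set $R'\subset R$ we have $u^{-1}(R')=\PP^1\times R'$. There a section of $h^*A_S$ is $(dz/z)^m$ times an $m$-canonical form on $R'$. Its two residues agree because $m$ is even. As $A_S$ is globally generated, $\iota$ is crepant and fixes the restricted sections.

Finally, a holomorphic $2$-form on $\PP^1\times R'$ is pulled back from $R'$. So for $\alpha\in H^2(W,\Q)$, the class $\iota^*(\alpha|_{T^h})-\alpha|_{T^h}$ has no $(2,0)$-part on a common resolution. It lies in $\NS_\Q$ by the Lefschetz $(1,1)$-theorem.
\end{proof}

\begin{lemma}\label{lem:extend}
Let $S$ be a stratum. For the strata $T\subsetneq S$, let $s_T\in H^0(T,L^k)$ be sections compatible with restriction, and with $\iota$ if Proposition \ref{prop:link} applies. If $k\gg0$, they extend to a section on $S$. If $S$ is not a source, they extend uniquely for every $k\geq0$.
\end{lemma}

\begin{proof}
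On a resolution, the pullbacks of the $s_T$ glue to a section on the snc divisor $D$. Put $\mathcal I=h_*\OO_W(E-D)$ and consider the exact sequence
\[
0\to\mathcal I\to\OO_{V_S}\to h_*\OO_D(E)\to R^1h_*\OO_W(E-D).
\]
The last sheaf is torsion free by Theorem \ref{thm:inputs}(4), because
\[
E-D+h^*A_S\sim_\Q K_W+\{\Theta\}+(1-\tfrac1m)h^*A_S .
\]
In a trivialization of $A_S$ near a general point, our section is constant on each $\partial S\cap F$. This follows from connectedness or from invariance under $\iota$. So the section generically comes from $A_S^k$, and its image in the twist of the last sheaf vanishes. It is therefore a section of $A_S^k\otimes\OO_{V_S}/\mathcal I$. It lifts for $k\gg0$ by Serre vanishing. If $S$ is not a source, then $\mathcal I=0$.
\end{proof}

We now record the identifications that a section on $X$ must respect, and which conductor component each one crosses. Let $\Lambda$ be the free abelian group on the components of $D^n$.

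\begin{definition}
The \emph{links} are the following crepant maps $g$ of strata, each with a label $[g]\in\Lambda$.
\begin{enumerate}
\item For each component of $D^n$, the \emph{conductor link} induced by $\tau$ on its strict transform in $Z$. Its label is that component.
\item The \emph{standard links}, which are the restrictions of the involutions $\iota$ to the components of $T^h$. Their label is $0$.
\item With each link $g:S\dashrightarrow S'$ we include its inverse, with label $-[g]$. For each source $T\subsetneq S$ we also include one \emph{derived link} $g_T$ as in Lemma \ref{lem:derived}, with label $[g]$.
\end{enumerate}
\end{definition}

Deriving lowers the dimension, so the links are the edges of a finite graph whose vertices are the strata. Its fundamental group $\Pi_S$ at $S$ is finitely generated and acts on $S$ by crepant maps. Adding labels gives a homomorphism $\gamma\mapsto[\gamma]$ from $\Pi_S$ to $\Lambda$.

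For a source $S$, let $\Pi_S^0$ be the subgroup acting trivially on $V_S$. By Theorem \ref{thm:finite} it has finite index, and it acts on $A_S$ by a character
\[
\lambda:\Pi_S^0\to U(1).
\]

\begin{definition}
Let $c:\Lambda\to U(1)$ be a character. A family of sections $s_S\in H^0(S,L^k)$ is \emph{$c$-admissible} if $s_S|_T=s_T$ for $T\subset S$, and $g^*s_{S'}=c([g])^ks_S$ for every link $g:S\dashrightarrow S'$.
\end{definition}

Let $z\in Z$, and let $Z_z$ be the fiber through $z$ of the fibration of $Z$ defined by $L$. Let $S$ be a minimal stratum meeting $Z_z$. For $z'\in S\cap Z_z$, minimality gives $h_S(z')\notin h_S(\partial S)$. So $S$ is a source, and we call it a \emph{source for $z$}.

\begin{proposition}\label{prop:glue}
Let $S$ be a source for $z$. Suppose that $\lambda(\gamma)c([\gamma])^{-1}$ is a root of unity for every $\gamma\in\Pi_S^0$. Then some $c$-admissible family of positive degree does not vanish at $z$.
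\end{proposition}

\begin{proof}
Let each link $g$ act in degree $k$ by $c([g])^{-k}g^*$. We first show that for $k\gg0$, a $c$-admissible family on the strata of dimension less than $d$ extends to those of dimension $d$.

For a stratum $T$ of dimension $d$, the extensions to $T$ form a nonempty affine space $\mathcal E_T$, by Lemma \ref{lem:extend}. Links map these spaces to each other. Indeed, this can be checked on the sources in $\partial T$, where it is the admissibility condition for the derived links. It suffices to find a $\Pi_T$-fixed point of $\mathcal E_T$ for one $T$ in each connected component of the graph, and to transport it along links. If $T$ is not a source, $\mathcal E_T$ is a point. If $T$ is a source, a subgroup of finite index in $\Pi_T$ acts on $H^0(T,L^k)$ by scalars of modulus one. The image of $\Pi_T$ then has compact closure, and averaging over this closure gives a fixed point.

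Now consider $S$. Since $\Pi_S^0$ is finitely generated, the hypothesis implies that $\Pi_S$ acts on $\bigoplus_kH^0(S,L^k)$ through a finite group. Take $z'\in S\cap Z_z$. Choose a section of positive degree that vanishes on $h_S(\partial S)$ but at no point of the orbit of $h_S(z')$. A high power of the product of its translates is invariant, vanishes on $\partial S$, and is nonzero at $z'$.

Transport this section to the strata linked to $S$, and take zero on all other strata of dimension at most $\dim S$. This family extends to all strata by the first part. The resulting section on $Z$ is nonzero at $z'$, hence on all of $Z_z$.
\end{proof}

\section{A Cocycle on K\"ahler Classes}\label{sec:cocycle}

Fix $\sigma\in\Aut(\C)$. Let $H$ be a finite direct sum of pure rational Hodge structures, not necessarily polarizable. For given loops, the proof of Theorem \ref{thm:loops} involves only finitely many manifolds and Hodge structures, and their choice does not depend on the operators defined below. We take $H$ to contain all of these Hodge structures, including the cohomology of the manifolds.

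Let $\eta$ act on $H^{p,q}$ by $(p-q)/2$. Let $G\subset GL(H)$ be the Hodge group, that is, the smallest $\Q$-subgroup whose real points contain the circle $\exp(i\R\eta)$. Let $\mathfrak g$ be its Lie algebra. Choose a Levi subgroup of $G_\R$ containing the circle, with Lie algebra $\mathfrak l$ and center $\mathfrak z\subset\mathfrak l$. Let $\operatorname{pr}:\mathfrak g_\C\to\mathfrak z_\C$ be the projection that kills $[\mathfrak l,\mathfrak l]$ and the Lie algebra of the unipotent radical. Since $\mathfrak g$ is defined over $\Q$, it is stable under conjugation by $\sigma$. Define
\[
\eta^\sigma=\sigma\eta\sigma^{-1},\qquad b=\eta^\sigma+\overline{\eta^\sigma},\qquad a=\operatorname{pr}(b),\qquad a'=\operatorname{pr}(\sigma^{-1}b\sigma).
\]
The operators $a$ and $a'$ are diagonalizable and preserve Hodge types. As elements of $\mathfrak g_\C$, they kill Hodge classes, commute with morphisms of Hodge structures, and are derivations for tensor and cup products. The operator $a$ is real.

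\begin{lemma}\label{lem:trace}
The eigenvalues of $a$ and $a'$ are rational, and both operators vanish on polarizable Hodge structures. Let $g$ be an automorphism of a summand of $H$, with generalized eigenspaces $H_\zeta$, and let $\ell$ act on $H_\zeta$ by $\log|\zeta|$. On this summand,
\[
\tr(a^2)=2\tr(a'\eta),\qquad \tr(a\ell)=2\sum_\zeta\log|\sigma(\zeta)|\,\tr(\eta|H_\zeta).
\]
\end{lemma}

\begin{proof}
On a simple $G_\C$-subquotient $Q$, the operator $a$ is the rational scalar $\tr(b|Q)/\dim Q$. The scalar of $a'$ on $Q$ equals that of $a$ on $\sigma Q$. The Hodge group of a polarizable structure is reductive with compact center. There the eigenvalues of $a$ are also imaginary, so $a=a'=0$.

Summing over a composition series gives
\[
\tr(a^2)=\tr(ab)=2\tr(a\eta^\sigma)=2\tr(a'\eta).
\]
Each $H_\zeta$ is a $G_\C$-submodule and $\ell$ is real. So $\tr(a\ell)=\tr(b\ell)=2\tr(\eta^\sigma\ell)$. Finally, $\sigma H_\zeta=H_{\sigma(\zeta)}$.
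\end{proof}

Let $M$ be a connected compact K\"ahler manifold of dimension $n$. The ring automorphisms $e^{ta}$, $t\in\R$, preserve $H^{1,1}(M,\R)$ and fix the classes of subvarieties. By \cite{DP04} they preserve the K\"ahler cone. We study this flow as one studies the dynamical degrees of an automorphism.

For K\"ahler classes $\kappa_i$, the function
\[
t\longmapsto\int_Me^{ta}(\kappa_1\cdots\kappa_k)\,\kappa_{k+1}\cdots\kappa_n
\]
is a positive finite combination of exponentials. Write its leading term as $t\to+\infty$ in the form
\[
J_k(\kappa_1,\dots,\kappa_k;\kappa_{k+1},\dots,\kappa_n)\,e^{\rho_kt}.
\]
Any two K\"ahler classes bound each other up to constants, so $\rho_k$ does not depend on the $\kappa_i$. The form $J_k$ is multilinear and extends to $H^{1,1}(M,\R)$.

We have $\rho_0=\rho_n=0$. By the Khovanskii--Teissier inequalities, the \emph{exponents} $p_k=\rho_k-\rho_{k-1}$ are nonincreasing. Replacing $a$ by $-a$ replaces $\rho_k$ by $\rho_{n-k}$, and so changes the signs of the exponents. Put
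\[
e(M)=\sum_kp_k^2 .
\]

\begin{lemma}\label{lem:factor}
If $p_k>p_{k+1}$, then $J_k=\Phi_k(\kappa_1,\dots,\kappa_k)\Psi_k(\kappa_{k+1},\dots,\kappa_n)$ for multilinear forms $\Phi_k,\Psi_k$ that are positive on K\"ahler classes. If also $p_k>0$, then $\Phi_k$ depends only on the classes modulo $\NS_\R$.
\end{lemma}

\begin{proof}
Choose $u$ with $p_k>u>p_{k+1}$. By the mixed Hodge index theorem \cite{DN06}, the quadratic form
\[
(x,y)\longmapsto e^{(u-\rho_k)t}\int_Me^{ta}(\kappa_1\cdots\kappa_{k-1})\,(e^{-ut}e^{ta}x+y)^2\,\kappa_{k+2}\cdots\kappa_n
\]
has at most one positive eigenvalue. Its terms quadratic in $x$ and in $y$ are $O(e^{(p_{k+1}-u)t})$ and $O(e^{(u-p_k)t})$. So it converges to $2J_k(\dots,x;y,\dots)$, and this bilinear form has rank one. Thus the mixed derivatives of $\log J_k$ between the two groups of variables vanish on the product of K\"ahler cones. This gives the factorization.

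If $\kappa_1\in\NS_\R$, then $\kappa_1$ is fixed by the flow and the integral is $O(e^{\rho_{k-1}t})$. This proves the last claim.
\end{proof}

\begin{definition}
For $u>0$ let $k(u)$ be the number of exponents greater than $u$. Write $\Phi_k(\kappa)=\Phi_k(\kappa,\dots,\kappa)$ and $\Phi_0=1$. For K\"ahler classes $\kappa,\kappa'$ modulo $\NS_\R$, put
\[
\delta^+(\kappa,\kappa')=\int_0^\infty\log\frac{\Phi_{k(u)}(\kappa')}{\Phi_{k(u)}(\kappa)}\,du .
\]
Define $\delta^-$ in the same way from $-a$, and put $\delta_M=\delta^+-\delta^-$.
\end{definition}

By construction, $\delta_M(\kappa,\kappa'')=\delta_M(\kappa,\kappa')+\delta_M(\kappa',\kappa'')$. Case (2) of the next lemma is modeled on the product formula for dynamical degrees \cite{DN11,Dan20}.

\begin{lemma}\label{lem:compare}
Let $j:M'\to M$ be a morphism of connected compact K\"ahler manifolds. If $j$ is the inclusion of a smooth divisor, then $e(M')\leq e(M)$. We have
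\[
e(M')=e(M),\qquad\delta_{M'}(j^*\kappa,j^*\kappa')=\delta_M(\kappa,\kappa')
\]
in each of the following cases:
\begin{enumerate}
\item $j$ is the inclusion of a smooth divisor with $e(M')=e(M)$;
\item $M'$ is a smooth fiber of a fibration of $M$ over a curve;
\item $j$ is projective and surjective.
\end{enumerate}
Moreover, $e$ and $\delta$ are additive for products of manifolds with product K\"ahler classes.
\end{lemma}

\begin{proof}
We treat the positive exponents. The negative ones are handled with $-a$. Primes refer to $M'$. Put $p_i^+=\max(p_i,0)$, extended by zeros, so that $\sum_{i\leq k}p_i^+=\max_{i\leq k}\rho_i$.

For a divisor, integration over $M'$ is multiplication by a $(1,1)$-class, so $\rho_k'\leq\rho_k$. Abel summation gives
\[
\sum(p_i'^+)^2\leq\sum p_i'^+p_i^+\leq\sum(p_i^+)^2 .
\]
Equality throughout forces $p_i'^+=p_i^+$ for all $i$. In that case $J_k'(\cdot\,;\cdot)=J_k(\cdot\,;[M'],\cdot)$ for $k=k(u)$, so $\Phi_k'\circ j^*$ is proportional to $\Phi_k$. This proves the inequality and (1).

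For (2) it is enough to show that $\rho_k'=\rho_k$ whenever $p_k>0$. We use the reverse Khovanskii--Teissier inequality for nef classes \cite[\S5]{LX17}:
\[
\tbinom nk(\beta^k\alpha^{n-k})(\alpha^k\gamma^{n-k})\geq(\alpha^n)(\beta^k\gamma^{n-k}).
\]
Take $\alpha=\kappa+s[M']$, $\beta=e^{t_1a}\kappa$ and $\gamma=e^{-t_2a}\kappa$, with $s>0$. Put $I_k(t)=\int_Me^{ta}(\kappa^k)\kappa^{n-k}$, and define $I_k'$ on $M'$ likewise. Since $[M']^2=0$, there is a constant $C>0$ with
\[
\bigl(I_k(t_1)+sI_k'(t_1)\bigr)\bigl(I_k(t_2)+sI_{k-1}'(t_2)\bigr)\geq CsI_k(t_1+t_2).
\]
Suppose $\rho_k'<\rho_k$. Divide by $sI_k(t_1)$, let $t_1\to\infty$, and then let $s\to\infty$. This gives $I_{k-1}'(t_2)\geq Ce^{\rho_kt_2}$. Hence $\rho_k\leq\rho_{k-1}'\leq\rho_{k-1}$, contrary to $p_k>0$.

In (3), $j^*\kappa+\nu$ is K\"ahler for some $\nu\in\NS(M')_\R$. The class $e^{ta}\kappa^i$ is represented by a positive form of mass $O(e^{\rho_it})$, so its norm has the same bound. Expanding $e^{ta}(j^*\kappa+\nu)^k$ gives $\rho_k'\leq\max_{i\leq k}\rho_i$. Conversely, integration of pulled back classes against $(j^*\kappa+\nu)^{\dim M'-\dim M}$ is a positive multiple of integration over $M$. So $\rho_k'\geq\rho_k$ for $k\leq\dim M$. The positive exponents thus agree, and the same identity shows that $\Phi_k'\circ j^*$ is proportional to $\Phi_k$.

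On $M_1\times M_2$ the defining integral is a positive combination of products indexed by $k_1+k_2=k$. So the exponents are those of the two factors together. For $k=k(u)$, only the term with $k_i=k_i(u)$ has maximal growth. This gives additivity.
\end{proof}

By (3), the numbers $e(S)$ and $\delta_S(\kappa,\kappa')$ are defined for any variety $S$ in class $\mathcal C$ and any positive $\kappa,\kappa'\in\HH(S)$. They are invariant under bimeromorphic maps and finite covers. For a bimeromorphic self-map $g$, the cocycle relation shows that $\delta_S(\kappa,g^*\kappa)$ is independent of $\kappa$ and additive in $g$.

\begin{proposition}\label{prop:CY}
Let $(F,B)$ be a klt pair in class $\mathcal C$, and let $s$ be a nowhere vanishing section of $\OO_F(m(K_F+B))$.
\begin{enumerate}
\item If $g$ is a bimeromorphic self-map with $g^*s=\lambda s$, then $\lambda$ is an algebraic integer and $\delta_F(\kappa,g^*\kappa)=\frac4m\log|\sigma(\lambda)|$.
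\item On the root cover of $s$ we have $a'\Omega=\frac14e(F)\,\Omega$.
\end{enumerate}
\end{proposition}

\begin{proof}
We may pass to crepant models, to quasi-\'etale covers, and to powers of $g$.

\textbf{Step 1: reduction to a product.}
Take a K\"ahler log resolution $W$ with crepant boundary $\Theta=\Theta^+-\Theta^-$, such that the components of $\Theta^+$ are disjoint. Then $(W,\Theta^+)$ is terminal. Also $K_W+\Theta^+\sim_\Q\Theta^-$ is exceptional over $F$, so it has numerical dimension zero. The MMP of Theorem \ref{thm:inputs}(2) contracts exactly the components of $\Theta^-$. We may thus assume that $(F,B)$ is K\"ahler and terminal.

Now $g$ is an isomorphism in codimension one. The fundamental group of the smooth locus is finitely generated, so $g$ permutes the finitely many quasi-\'etale covers of a given degree. By Theorem \ref{thm:inputs}(3) we may therefore assume that
\[
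(F,B)=(P,B_P)\times M_0\times M_1\times\dots\times M_l .
\]
Here $M_0$ is a torus with volume form $\psi_0$, and $M_j$ for $j\geq1$ is irreducible symplectic of dimension $2n_j$, with symplectic form $\psi_j$. The remaining factor $P$ has no holomorphic forms of degree $1$ or $2$, and is projective. We have $s=s_P\otimes(\psi_0\wedge\bigwedge_j\psi_j^{n_j})^m$.

Consider the graded algebra of holomorphic forms on a resolution of $F$. A degree zero derivation $\partial$ satisfies $\psi_j^{n_j}\partial\psi_j=0$ for $j\geq1$, so $\partial\psi_j\in\C\psi_j$. The automorphism group of this algebra is algebraic, so a power of $g$ preserves each line $\C\psi_j$. This power preserves the kernel of $\psi_j$, and hence induces a bimeromorphic map of $M_j$. It also induces an automorphism of the Albanese torus $M_0$.

Write $g^*\psi_j=\lambda_j\psi_j$ for $j\geq0$. Each $\lambda_j$ is an eigenvalue on integral cohomology, and $\lambda_j\bar\lambda_j=1$ by invariance of volume. Between general fibers $P$, the map $g$ induces a crepant birational self-map of $(P,B_P)$. This multiplies $s_P$ by a root of unity \cite[Theorem 1.1]{FG14}. So $\lambda$ is an algebraic integer.

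The operators $a$ and $a'$ vanish on the cohomology of a resolution of $P$ and of its root cover. By additivity, it remains to prove both formulas for each $M_j$, with $m=1$.

\textbf{Step 2: the torus.}
Let $dz_i$ be a basis of $H^{1,0}(M_0)$ consisting of eigenvectors of $a$, with eigenvalues $\alpha_1\geq\alpha_2\geq\cdots$. Then $p_i=2\alpha_i$. For $k=k(u)$, the value $\Phi_k(\kappa)$ is proportional to the leading principal $k\times k$ minor of the Hermitian matrix of $\kappa$. As $g$ commutes with $a$, it multiplies this minor by $|\det(g^*|\langle dz_1,\dots,dz_k\rangle)|^2$. Taking traces on $H^1$, Lemma \ref{lem:trace} gives
\[
\delta(\kappa,g^*\kappa)=2\tr(a\ell)=2\log|\sigma(\lambda_0)|-2\log|\sigma(\bar\lambda_0)|=4\log|\sigma(\lambda_0)|.
\]
Write $a'\psi_0=\beta\psi_0$. Since $a'$ kills the top cohomology, $a'\bar\psi_0=-\beta\bar\psi_0$. So $e(M_0)=2\tr(a^2)=4\tr(a'\eta)=4\beta$.

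\textbf{Step 3: a symplectic factor.}
Put $n=n_j$, and let $\tilde M$ be a K\"ahler resolution of $M_j$. Then $H^2(M_j,\Q)$ is a Hodge substructure of $H^2(\tilde M,\Q)$, with quotient of type $(1,1)$. It carries the Beauville--Bogomolov form $q$. This form is positive definite on the real plane spanned by $\psi_j$ and $\bar\psi_j$, is Lorentzian on $H^{1,1}$, and satisfies $\int x^{2n}=Cq(x)^n$ with $C>0$ \cite[\S5]{BL22}.

The operator $a$ is skew for $q$ and has real eigenvalues. So either $a=0$ on $H^2(\tilde M)$, in which case we put $p=0$, or its nonzero eigenvalues are $p$ and $-p$, with $p>0$. In the second case the eigenspaces are spanned by isotropic $(1,1)$-classes $\xi_+$ and $\xi_-$, and $\int\xi_+^n\xi_-^n\neq0$.

Let $x_\pm$ be the coefficient of $\xi_\pm$ in $\kappa$. Then $\rho_1\leq p$ and $\rho_n=np$, and $\Phi_n(\kappa)$ is proportional to $x_+^n$. The same holds for $-a$ and $x_-$. So in both cases the exponents are $p$ and $-p$, each repeated $n$ times. Take traces on $H^2(\tilde M,\Q)/\NS_\Q$, where $g$ acts as a Hodge automorphism. We obtain
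\[
\delta(\kappa,g^*\kappa)=n\tr(a\ell)=4n\log|\sigma(\lambda_j)|.
\]
Write $a'\psi_j=\beta\psi_j$. As before $a'\bar\psi_j=-\beta\bar\psi_j$, and so $e(M_j)=n\tr(a^2)=2n\tr(a'\eta)=4n\beta$. These are the required formulas for the volume form $\psi_j^n$.
\end{proof}

\section{Loops of Links}\label{sec:loops}

To compare $\delta$ on different strata we need equality of the numbers $e$. Proposition \ref{prop:CY}(2) expresses $e$ as an eigenvalue on a top degree form. We will follow this eigenvalue from a fiber to the total space, and then through a residue.

\begin{lemma}\label{lem:leray}
Let $M$ be a compact K\"ahler manifold of pure dimension $n$ with an action of $\Z/m$. Let $t:M\to\PP^1$ be an invariant morphism, nonconstant on each component. Let $B\subset\PP^1$ be a nonempty affine open set over which $t$ is smooth, and put $U=t^{-1}(B)$. Suppose that $a'$ is a scalar $\beta$ on $H^{n-1,0}(M_y)_\chi$ for one $y\in B$. Then $a'=\beta$ on $F^n\Gr^WH^n(U)_\chi$, and hence on $H^{n,0}(M)_\chi$.
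\end{lemma}

\begin{proof}
The rational variation $\mathbb H=R^{n-1}t_*\Q$ on $B$ is polarizable over $\R$. So $\mathbb H_\C$ is semisimple, and its irreducible summands underlie polarized complex variations \cite[\S1]{Del87}.

We first construct a rational variation $\mathbb W$, polarizable over $\Q$, whose local system contains all these summands. The construction follows \cite[Theorem 5]{Sim92}. Every Galois conjugate of a summand $\mathbb V$ is again a summand, and so has a nondegenerate invariant Hermitian form. Thus in every complex embedding, conjugation sends the trace of a monodromy operator to the trace of its inverse. The trace field is therefore a totally real or CM number field.

Brauer classes of number fields split over cyclotomic extensions, so $\mathbb V$ is defined over a CM field $K$. It has a nondegenerate invariant Hermitian form $\psi$ over $K$. In each embedding of $K$, the form $\psi$ is a real multiple of the polarization. For one embedding in each conjugate pair, number the Hodge bundles so that $(-1)^p\psi$ is positive on the $p$-th bundle, and give this bundle type $(p,-p)$. Use the conjugate decomposition in the other embedding. The underlying rational local system is then a variation polarized by $\operatorname{Tr}_{K/\Q}\psi$. Let $\mathbb W$ be the sum of these variations.

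By the theorem of the fixed part \cite{Sch73}, $Q=H^0(B,\mathbb W^\vee\otimes\mathbb H)$ is a rational Hodge structure. Evaluation $\mathbb W\otimes Q\to\mathbb H$ is a surjective morphism of variations, and it splits as a map of local systems. Write $Q_\chi=Q_1\oplus Q_2$, where $Q_1$ is the $\beta$-eigenspace of $a'$ and $Q_2$ is the sum of the other eigenspaces. Let $\mathbb H_i$ be the image of $\mathbb W\otimes Q_i$. Since $a'=0$ on $\mathbb W_y$, we get $\mathbb H_\chi=\mathbb H_1\oplus\mathbb H_2$ as complex variations. The hypothesis gives $F^{n-1}\mathbb H_2=0$.

We now use Zucker's mixed Hodge structures on the cohomology of variations over a curve. The Leray sequence
\[
0\to H^1(B,\mathbb H)\to H^n(U,\Q)\to H^0(B,R^nt_*\Q)\to0
\]
is a sequence of mixed Hodge structures \cite[\S\S13--15]{Zuc79}; for the K\"ahler setting see also \cite{Sai90} and \cite[Chapter 11]{PS08}. The last term has $F^n=0$, because the fibers have dimension $n-1$. The logarithmic de Rham complex shows that $F^nH^1(B,\mathbb H_2)=0$. Hence $F^nH^n(U)_\chi$ lies in the image of $H^1(B,\mathbb W)\otimes Q_1$. The graded pieces of $H^1(B,\mathbb W)$ are polarizable over $\Q$, so $a'$ vanishes on them. The result follows by strictness.
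\end{proof}

\begin{proposition}\label{prop:restrict}
Let $S$ be a source, $F$ a general fiber of $h_S$, and $T\subset S$ a minimal stratum. For positive $\kappa,\kappa'\in\HH(S)$,
\[
\delta_F(\kappa|_F,\kappa'|_F)=\delta_S(\kappa,\kappa')=\delta_T(\kappa|_T,\kappa'|_T).
\]
\end{proposition}

\begin{proof}
If $V_S$ is a point then $F=S=T$. So assume $v=\dim V_S>0$. Take a resolution $W$ on which both classes have K\"ahler representatives. Choose $s\in H^0(V_S,A_S)$ not identically zero on any stratum in $S$. Choose a transcendence basis $t_i=s_i/s^l$, $1\leq i\leq v$, of $\C(V_S)$, where $s_i\in H^0(V_S,A_S^l)$ and $s_1$ vanishes on $h_S(\partial S)$.

Resolve the $t_i$, and pass successively to components of general fibers of $t_1,\dots,t_v$. This ends with a model of $F$. Lemma \ref{lem:compare}(2) and (3) give $e(F)=e(S)$ and the first equality.

Let $W^\dagger$ be the root cover of $s$. Choose it so that the $t_i$ are morphisms and the polar divisor of $\Omega$ is snc. We can arrange that it is \'etale outside the zeros of $s$ and the support of $\Theta-D$. The form $\Omega$ has logarithmic poles, and each polar component maps onto a stratum of $D$. So the polar divisor lies in $\{t_1=0\}$. Let $U_0$ be its complement.

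A general fiber of $(t_1,\dots,t_v)$ on $W^\dagger$ is a disjoint union of root covers $F^\dagger$ of general fibers $F$. A holomorphic top form of character $\chi$ on $F^\dagger$ is $\varphi\,\Omega_F$, with $\varphi$ meromorphic on $F$. As $\Gamma_S|_F$ is effective, integrability shows that $\varphi$ has no poles, so it is constant. By Proposition \ref{prop:CY}(2), $a'$ acts on these forms by $\frac14e(S)$.

Apply Lemma \ref{lem:leray} to $t_v,\dots,t_1$ in turn. In the last step take $0\notin B$, so that $U\subset U_0$. Put $n=\dim S$. Restriction of logarithmic top forms from $U_0$ to $U$ is injective, so strictness gives
\begin{equation}\label{eq:eigen}
a'=\tfrac14e(S)\quad\text{on }F^n\Gr^WH^n(U_0)_\chi .
\end{equation}

Assume $T\neq S$. Let $P\subset W$ be as in Lemma \ref{lem:minimal}, of codimension $k$. The iterated residue is an equivariant morphism of mixed Hodge structures $H^n(U_0)\to H^{n-k}(P^\circ)(-k)$, where $P^\circ$ is a dense Zariski open subset of the root cover of $s|_T$. It sends $\Omega$ to an $m$-th root $\Omega_T$ of $s|_T$.

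Since $(T,\Gamma_T)$ is klt, $\Omega_T$ is holomorphic on the compact root cover. Its class is thus nonzero and of lowest weight. By \eqref{eq:eigen} and strictness, $a'\Omega_T=\frac14e(S)\Omega_T$. On the other hand, $a'\Omega_T=\frac14e(T)\Omega_T$. This is \eqref{eq:eigen} for the source $T$, or Proposition \ref{prop:CY}(2) if $V_T$ is a point. Hence $e(P)=e(T)=e(W)$.

There is a chain of submanifolds from $P$ to $W$, each a smooth divisor in the next. By Lemma \ref{lem:compare}, $e$ is monotone along the chain, hence constant. Case (1) of that lemma gives the second equality.
\end{proof}

\begin{corollary}\label{cor:constant}
Let $S$ be any stratum, and let $\kappa,\kappa'\in\HH(S)$ be positive. Then $\delta_T(\kappa|_T,\kappa'|_T)$ has the same value for all sources $T\subseteq S$. We denote this value by $\bar\delta_S(\kappa,\kappa')$.
\end{corollary}

\begin{proof}
If $S$ is a source, apply Proposition \ref{prop:restrict} to $S$ and to $T$, using a minimal stratum contained in $T$.

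Otherwise all sources lie in $\partial S$. By induction on the dimension, the numbers $\bar\delta_T(\kappa|_T,\kappa'|_T)$ are defined for $T\subsetneq S$, and they are compatible with inclusions. They are also compatible with $\iota$. Indeed, $\iota$ fixes the restrictions of both classes, so a link derived from $\iota$ is a bimeromorphic map of sources that matches both classes. These numbers thus form a family as in Lemma \ref{lem:extend} with $k=0$. They extend to a holomorphic function on $S$, so they are all equal.
\end{proof}

\begin{theorem}\label{thm:loops}
There is a character $c:\Lambda\to U(1)$ such that $\lambda(\gamma)c([\gamma])^{-1}$ is a root of unity for every source $S$ and every $\gamma\in\Pi_S^0$. Under the hypothesis of Theorem \ref{thm:main}(2), one can take $c=1$.
\end{theorem}

\begin{proof}
Choose a positive class on each component of $Z$, and let $\kappa_S$ be its restriction to the stratum $S$. Fix $\sigma$ and finitely many loops $\gamma_j\in\Pi^0_{S_j}$. For a link $g:S\dashrightarrow S'$, put
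\[
R(g)=\bar\delta_S(\kappa_S,g^*\kappa_{S'}).
\]
For a standard link, $R(g)=0$ by Proposition \ref{prop:link}. Lemma \ref{lem:derived} and Corollary \ref{cor:constant} give $R(g_T)=R(g)$ and $R(g^{-1})=-R(g)$. Hence $R(g)=R_\sigma([g])$, where $R_\sigma:\Lambda\to\R$ is the homomorphism defined by the values of $R$ on the conductor links.

A loop $\gamma=\gamma_j$ based at $S=S_j$ passes only through sources. It restricts to a self-map of a general fiber of $h_S$, and multiplies the $m$-canonical form of that fiber by $\lambda(\gamma)$. The cocycle relation and Propositions \ref{prop:restrict} and \ref{prop:CY} give
\begin{equation}\label{eq:loop}
R_\sigma([\gamma])=\delta_S(\kappa_S,\gamma^*\kappa_S)=\tfrac4m\log|\sigma(\lambda(\gamma))| .
\end{equation}

Suppose $\sum_j[\gamma_j]=0$. Since $\sigma$ is arbitrary, every conjugate of the algebraic integer $\prod_j\lambda(\gamma_j)$ has modulus one. By Kronecker's theorem it is a root of unity. So $[\gamma]\mapsto\lambda(\gamma)$ defines a homomorphism from a subgroup of $\Lambda$ to $U(1)/\text{torsion}$. It extends to $\Lambda$ because the target is divisible. It lifts to $U(1)$ because $\Lambda$ is free. This lift is $c$.

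Under the hypothesis of Theorem \ref{thm:main}(2), take the $\kappa_S$ to be the pullbacks of the given class on $X$. Conductor links are maps over $X$, so they match these classes. Then $R_\sigma=0$, and \eqref{eq:loop} shows that each $\lambda(\gamma)$ is a root of unity.
\end{proof}

\section{Proof of the Main Theorem}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
\textbf{Step 1: the morphism.}
Take $c$ as in Theorem \ref{thm:loops}. By Proposition \ref{prop:glue} and compactness, finitely many $c$-admissible families have no common zero on $Z$. After taking powers they have the same degree $k$. They give sections $s_0,\dots,s_l$ of $L^k$ on $X'$.

For $x\in X$, choose a linear combination $s$ that does not vanish on the finite set $\mu^{-1}(x)$. The functions $s_i/s$ are $\tau$-invariant on $D^n$, so they descend to a neighborhood of $x$. We obtain a morphism $X\to\PP^l$. Let $f:X\to Y$ be its Stein factorization, and let $A$ be the pullback of $\OO(1)$ to $Y$. Put $r=mk$ and $N=L^k\otimes f^*A^{-1}$.

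\textbf{Step 2: flatness of $N$.}
By construction $\mu^*N=\OO_{X'}$. If $t$ generates $L^k$ near $x$, then $N$ is generated near $x$ by the function $w=t/s$ on $X'$. On each component of $D^n$, the ratio $\tau^*w/w$ is a constant of modulus one. Let $w_0$ be the locally constant function near $\mu^{-1}(x)$ that agrees with $w$ on $\mu^{-1}(x)$. Then $w/w_0$ and $|w_0|$ are $\tau$-invariant, so they descend. Thus $w_0$ generates $N$ near $x$, and $|w_0|$ is constant. The generators $w_0/|w_0|$ define a unitary flat structure on $N$ with trivial monodromy on $X'$.

\textbf{Step 3: the base locus.}
On a reduced fiber $X_y$, a section of $L^{kj}$ is a section of $N^j$. By the maximum principle it is flat. So it vanishes on $X_y$ if $N$ has infinite monodromy there.

Conversely, suppose the monodromy on $X_y$ is finite. Then some $L^j$ has a nowhere vanishing section $t$ on the preimage of a neighborhood of $y$. Every link is a map over $Y$ and matches the restrictions of $t$. This is clear for conductor links. It follows from Proposition \ref{prop:link} for standard links, and from Lemma \ref{lem:derived} for derived links. Let $z\in Z$ lie over $y$, and let $S$ be a source for $z$. Then $\lambda(\gamma)^j=1$ for all $\gamma\in\Pi_S^0$. Proposition \ref{prop:glue} with the trivial character gives a section that is nonzero at $z$. It is $\tau$-invariant, so it descends to $X$. This proves (1).

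In (2) we may take $c=1$, and then the $s_i$ themselves descend. In (3) the map $H_1(X',\Z)\to H_1(X,\Z)$ has finite cokernel, so $N$ is torsion.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:nef}]
We must show that $\mu^*(K_X+\Delta)$ is semiample. Let $W$ be a K\"ahler log resolution of a component of $X'$, with crepant boundary $\Theta=\Theta^+-\Theta^-$. Let $J$ denote the pullback of $K_X+\Delta$. Then $K_W+\Theta^+=J+\Theta^-$ is pseudoeffective. We claim that on a further modification $\pi:W'\to W$,
\[
\pi^*(K_W+\Theta^+)\sim_\Q P+R,\qquad P\text{ semiample},\qquad 0\leq R\leq\pi^*\Theta^- .
\]

In dimension at most three, let $P$ be the pullback of the log canonical divisor of a minimal model of $(W,\Theta^+)$. This model exists by \cite{DH25}, and $P$ is semiample by \cite{DO24,DO25}. Since $J$ is nef, the negativity lemma over the minimal model gives $R\leq\pi^*\Theta^-$.

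In general we use the good divisorial decomposition theorem of \cite{OAI26b}, whose hypothesis of logarithmic Iitaka subadditivity is proved in \cite{OAI26a}. It states that a pseudoeffective adjoint with rational snc boundary on a compact K\"ahler manifold becomes $\Q$-linearly equivalent, on a modification, to $P+R$. Here $P$ is semiample and $R$ is the negative part in the sense of \cite{Bou04}. Since $J$ is nef, this negative part is at most $\pi^*\Theta^-$.

The divisor $\pi^*\Theta^--R$ is effective and exceptional over $X'$. So it lies in the stable fixed part of $P\sim_\Q J+(\pi^*\Theta^--R)$, and must be zero. Thus $J$ is semiample on $W'$, and hence on the normal space $X'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:three}]
The normalization satisfies the hypothesis of Theorem \ref{thm:main}, by the preceding proof. Suppose $K_X+\Delta$ is not semiample. By Proposition \ref{prop:glue} with $c=1$, there are a source $S$ and a loop $\gamma\in\Pi_S^0$ such that $\lambda(\gamma)$ has infinite order.

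On a Moishezon variety the zero class is positive. So Proposition \ref{prop:CY} and Kronecker's theorem show that the general fiber of $h_S$ is not Moishezon. There are no links between three-dimensional strata. Hence $S$ is a non-algebraic surface and $V_S$ is a point. By the classification of surfaces, $S$ is bimeromorphic to a K3 surface or a torus, and $L|_S$ is generated by a power of the $2$-form.

Links between surfaces are induced by $\tau$ or by some $\iota$. Each surface is the domain of at most one map of each kind. Suppose that some surface linked to $S$ lacks one of these maps, or is sent to itself by one. Then the surfaces linked to $S$ form a chain, and $\Pi_S$ acts through a group generated by at most two involutions. This would give $\lambda(\gamma)=\pm1$. So the surfaces form a cycle in which the two kinds of links alternate.

If $Z_i$ contains a surface of the cycle, that surface dominates $V_{Z_i}$. Thus $V_{Z_i}$ is a point, and Proposition \ref{prop:link} gives $\lfloor\Gamma_i\rfloor=S_i\sqcup S_i'$. These components $Z_i$ are glued only to each other in codimension one. Since $X$ is connected and $S_2$, they are all the components. This proves (1), (2) and $K_X+\Delta\equiv0$.

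Conversely, under these conditions a section of $L^k$ on $X$ restricts on $S_1$ to a form invariant under the map around the cycle. For $k>0$ it must vanish, so $K_X+\Delta$ is not semiample.
\end{proof}

\section{A Counterexample in Dimension Four}\label{sec:example}

By Theorem \ref{thm:three}, the stable base locus of a nef log canonical divisor on a connected slc threefold is empty or the whole space. We modify the example of \cite[\S8]{Das26} to show that this fails in dimension four, even for irreducible $X$.

Let $S$ be a K3 surface with an automorphism of infinite order on $H^{2,0}(S)$ \cite{McM02}. Gluing $S\times\{0\}$ to $S\times\{\infty\}$ in $S\times\PP^1$ by this automorphism gives the threefold $X_0$ of \cite{Das26}. It is an $S$-bundle over a nodal cubic $C$, and $K_{X_0}$ is unitary flat with infinite monodromy.

Let $Y$ be the projective cone over $C$, and let $B\to Y$ be the blow-up of the vertex. Then $B$ is a $\PP^1$-bundle over $C$. Let $C_0$ be the exceptional section, and let $C_1,C_2$ be the pullbacks of two general hyperplane sections of $Y$. The pair $(B,C_0+C_1+\frac12C_2)$ is slc, and $K_B+C_0+C_1\sim0$.

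Put $X=X_0\times_CB$, and let $\Delta$ be the pullback of this boundary. Then $(X,\Delta)$ is an irreducible slc fourfold. Its normalization is the product of $S$ and a rational ruled surface, so it is K\"ahler. For the natural maps $f:X\to Y$ and $p:X\to X_0$ we have
\[
\OO_X(2(K_X+\Delta))\cong f^*\OO_Y(1)\otimes p^*\OO_{X_0}(2K_{X_0}).
\]
The fiber of $f$ over the vertex is $X_0$. Every other fiber is the simply connected surface $S$. Thus $K_X+\Delta$ is nef of numerical dimension two, and by Theorem \ref{thm:main}(1) its stable base locus is exactly the divisor $X_0$.

\end{document}
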